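# The Size–Stretch Trade-off for Spanners of Randomly Weighted Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

A $\lambda$-spanner of a weighted graph is a subgraph that preserves all distances up to a factor $\lambda$. Frieze and Pegden proved that, in a dense, almost regular and expanding graph with independent exponential edge lengths, the sparsest $1$-spanner has about $\frac12 n\log n$ edges. For larger constant stretch they gave only a lower bound. They asked what happens when the lengths are powers of exponential variables, and what happens in other random or quasi-random graphs.

We answer the first question in full, answer the second for a wide class of graphs, and determine the dependence on the stretch. Suppose that the distribution function of the lengths is asymptotic to $cx^\alpha$ at zero, for some $\alpha>0$. For every $\lambda\ge1$ with $\lambda=o(\log n)$, the sparsest $\lambda$-spanner a.a.s. has
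$$(1+o(1))\,\frac{n}{2\,\Gamma(1+\alpha)}\left(\frac{\log n}{\lambda}\right)^{\alpha}$$
edges. This holds for every almost regular graph of degree $n^{1-o(1)}$, with no assumption on expansion or connectivity. It also holds for strong spectral expanders, including binomial random graphs and random regular graphs down to polylogarithmic degree.

## 1 Introduction

Let $G$ be a graph on $n$ vertices with positive edge lengths. A spanning subgraph $H$ is a *$\lambda$-spanner* if $\mathrm{dist}_H(u,v)\le\lambda\,\mathrm{dist}_G(u,v)$ for all vertices $u,v$ [11]. The number $\lambda$ is the *stretch*, and we write $s_\lambda(G)$ for the least number of edges in a $\lambda$-spanner. The basic question is how $s_\lambda$ decreases with $\lambda$. In the worst case, stretch $2k-1$ can be achieved with $O(n^{1+1/k})$ edges [1], and graphs of large girth show that constant stretch can require polynomial average degree.

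Random lengths allow much sparser spanners. In a complete graph with independent uniform or exponential lengths, $O(n\log n)$ edges suffice to preserve every distance exactly [8, 9]. The edges needed for this purpose govern the running time of several shortest-path algorithms, such as that of McGeoch [10].

Frieze and Pegden [7] studied the precise size of spanners under exponential lengths. They proved that $s_1=(\frac12+o(1))n\log n$ for dense, almost regular graphs that satisfy an expansion condition. They also state this for $G_{n,p}$ with $np\gg\log n$. For bounded $\lambda\ge2$ they proved a lower bound, which for the complete graph reads $s_\lambda\ge n\log n/(601\lambda)$.

Their paper ends with two questions. The first concerns lengths of the form $E^s$, where $E$ is exponential and $s<1$. Their analysis of Dijkstra's algorithm does not cover this case, since it relies on lack of memory. The second concerns other random and quasi-random graphs.

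### 1.1 Contributions

Throughout, the edge lengths are independent, with a common distribution function $F_0$ that does not depend on $n$. We assume that
$$F_0(x)=(c+o(1))\,x^\alpha\qquad(x\to0)$$
for constants $c,\alpha>0$. Uniform and exponential lengths have $\alpha=1$, and $E^s$ has $\alpha=1/s$. Put $\nu=\max\{1,\alpha\}$.

Our condition on the graph says that a random walk quickly spreads over $n^{1-o(1)}$ vertices. The walk does not have to mix.

**Definition 1.1.** A sequence of $n$-vertex graphs is *dispersive* (for the given $\alpha$) if the following two conditions hold.

1. All degrees are $(1+o(1))d$ for some $d=d(n)$.
2. There are $K=K(n)\ge1$ and $\theta=\theta(n)>0$, with $K=n^{o(1)}$ and $\theta K^3(\log n)^\nu\to0$, such that the transition matrix $P$ of the simple random walk satisfies
$$P^k(x,y)\le K/n+\theta^k\qquad\text{for all }x,y\text{ and all }k\ge1.\tag{1}$$

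#### Overview of the results

**Theorem 1.2.** *Let $G$ be dispersive, and let $\lambda=\lambda(n)\ge1$ satisfy $\lambda=o(\log n)$. Then a.a.s.*
$$s_\lambda(G)=(1+o(1))\,\frac{n}{2\,\Gamma(1+\alpha)}\left(\frac{\log n}{\lambda}\right)^{\alpha}.$$

**Corollary 1.3.** *This formula holds for each of the following:*

1. *any graph whose degrees are all $(1+o(1))d$, where $d=n^{1-o(1)}$;*
2. *any connected graph whose degrees are all $(1+o(1))d$ and in which every eigenvalue of $P$ other than $1$ has modulus $o((\log n)^{-\nu})$;*
3. *$G_{n,d/n}$ and the random $d$-regular graph, where $d\gg(\log n)^{2\nu}$.*

Table 1 shows the case of the complete graph.

| Lengths | Stretch | Frieze and Pegden [7] | Theorem 1.2 |
|---|---|---|---|
| $E$ | $1$ | $\sim\frac12n\log n$ | $\sim\frac12n\log n$ |
| $E$ | bounded $\lambda\ge2$ | $\ge n\log n/(601\lambda)$ | $\sim n\log n/(2\lambda)$ |
| $E^s$, $s>0$ | any $\lambda=o(\log n)$ | not covered; $s<1$ posed as a question | $\sim\dfrac{n(\log n/\lambda)^{1/s}}{2\Gamma(1+1/s)}$ |

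*Table 1: The size of the sparsest spanner of $K_n$.*

#### Significance of the results

The answer depends on the length distribution only through $\alpha$. Among dispersive graphs, it depends neither on the degree nor on the presence of bottlenecks. In particular, the expansion hypothesis of [7] is unnecessary for dense graphs.

The theorem also identifies the stretch needed for a spanner of linear size. If $\lambda=o(\log n)$, then $s_\lambda/n\to\infty$ in probability. If $\lambda=\Omega(\log n)$, then $s_\lambda/n$ is bounded in probability, by monotonicity in $\lambda$.

#### Related models and questions

Distances under independent random lengths are the subject of first-passage percolation. Janson [9] found the typical distance and the diameter of $K_n$ for $\alpha=1$. Bhamidi and van der Hofstad [3] found the typical distance for lengths $E^s$. The quantity $T$ below is the leading term of their result.

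We do not use these theorems, because our problem needs more than typical distances. Short paths must exist inside a subgraph of bounded average degree, the host graph may have bottlenecks, and the edges without a short detour must be controlled at every length scale.

### 1.2 Overview of the techniques

A *detour* for an edge is a path that joins its endpoints without using it. We show that the shortest detour of a typical edge has length close to a number $T$ of order $\log n$. Almost all edges shorter than $T/\lambda$ are therefore forced into every $\lambda$-spanner. The work lies in proving that few other edges are needed.

First, we find nearly optimal detours that use only edges of bounded length. We apply the second moment method to paths made of long blocks, and we raise the success probability by branching near both endpoints. Fill and Pemantle [6] used the same combination of second moments and endpoint branching on the hypercube. In place of mixing, we use a lower bound on transition probabilities between nearby vertices that holds in every graph (Lemma 4.2).

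Second, we handle all long edges by clustering the vertices around $\sqrt n$ random centers and joining neighboring clusters. This is a standard device for spanners; see Baswana and Sen [2]. In the worst case it gives stretch at least $3$. With random lengths, a bounded expected number of extra edges per pair of clusters reduces the stretch of the long edges to $1$.

### 1.3 Organization of the document

Section 2 fixes the notation and derives Corollary 1.3 from Theorem 1.2. Section 3 proves the lower bound. Section 4 constructs detours for typical edges, and Section 5 treats long edges. Section 6 completes the proof, and Section 7 lists open questions.

## 2 Preliminaries

Logarithms are natural, and *a.a.s.* means with probability tending to $1$. We assume that $n$ is sufficiently large. The length of an edge $e$ is $\ell(e)$. The minimum and maximum degrees of $G$ are $\delta$ and $\Delta$.

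A subgraph $H$ *serves* an edge $uv$ if $\mathrm{dist}_H(u,v)\le\lambda\ell(uv)$. A subgraph is a $\lambda$-spanner exactly when it serves every edge.

### 2.1 Dispersive graphs

Write $\eta=K/n$. The case $k=1$ of (1) gives $1/\Delta\le\eta+\theta$, and so
$$d\gg K^3(\log n)^\nu.\tag{2}$$

*Proof of Corollary 1.3.* In case 1 we have $P^k(x,y)\le1/\delta$, so we can take $K=n/\delta$ and $\theta=1/n$.

In case 2, let $\pi$ be the stationary distribution, and let $\sigma$ be the largest modulus of an eigenvalue other than $1$. Then
$$P^k(x,y)\le\pi(y)+\sqrt{\pi(y)/\pi(x)}\,\sigma^k\le2/n+(2\sigma)^k,$$
so we can take $K=2$ and $\theta=2\sigma$.

In case 3, the degrees are a.a.s. $(1+o(1))d$. If $d\ge n/4$, case 1 applies. Otherwise a.a.s. $\sigma=O(d^{-1/2})$, by [4] for $G_{n,d/n}$ and by [5, 12] for random regular graphs, so case 2 applies. ∎

### 2.2 Edge lengths

Multiplying all lengths by $(cd)^{1/\alpha}$ does not change the set of spanners. We do so, and let $F$ be the new distribution function. By (2), for every constant $C$,
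$$F(x)=(1+o(1))\,x^\alpha/d\qquad\text{uniformly for }0<x^\alpha\le C(\log n)^\nu.\tag{3}$$
The ratio $F_0(2x)/F_0(x)$ is bounded both near zero and away from zero. Hence there is a constant $C_F$ such that
$$F(2x)\le C_F\,F(x)\qquad\text{for all }x>0.\tag{4}$$

Define
$$\mu=\Gamma(1+\alpha)^{1/\alpha},\qquad T=\frac{\log n}{\mu},\qquad S=\frac n2\left(\frac T\lambda\right)^\alpha.$$
Theorem 1.2 states that $s_\lambda/S\to1$ in probability. By (3) and binomial concentration, for every constant $a>0$, a.a.s.
$$\bigl|\{e:\ell(e)\le aT/\lambda\}\bigr|=(a^\alpha+o(1))\,S.\tag{5}$$

**Lemma 2.1.** *Let $\ell_1,\dots,\ell_k$ be independent lengths. Uniformly in $k\ge1$ and $0<t\le T$,*
$$\mathbb P[\ell_1+\dots+\ell_k\le t]=(1+o(1))^k\,\frac{(\mu t)^{\alpha k}}{d^k\,\Gamma(1+\alpha k)}.$$

*Proof.* The distribution function of a convolution of measures on $[0,\infty)$ is monotone in the distribution function of each factor. By (3), we may therefore replace each factor by the measure with distribution function $x^\alpha/d$, at a cost of $1+o(1)$ per factor. The beta integral evaluates the resulting convolution as $\Gamma(1+\alpha)^kt^{\alpha k}/(d^k\Gamma(1+\alpha k))$. ∎

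## 3 Warm-up: forced edges

**Proposition 3.1.** *A.a.s. $s_\lambda\ge(1-o(1))S$.*

*Proof.* Fix $\varepsilon\in(0,1)$ and put $t=(1-\varepsilon)T$. The endpoints of a given edge are joined by at most $\Delta^k(\eta+\theta^k)$ paths with $k$ edges. By Lemma 2.1, the probability that the edge has a detour of length at most $t$ is at most
$$\sum_{k\ge1}(\eta+\theta^k)(1+o(1))^k\frac{(\mu t)^{\alpha k}}{\Gamma(1+\alpha k)}.$$

For $a,y>0$ we have $\Gamma(1+a)\ge\int_y^\infty x^ae^{-x}\,dx\ge y^ae^{-y}$. Hence the last fraction is at most $z^{-\alpha k}e^{z\mu t}$ for every $z>0$. Taking $z=1+\varepsilon$ bounds the terms containing $\eta$ by $O(\eta n^{1-\varepsilon^2})=o(1)$. Taking $z=1/(\mu t)$ bounds the remaining terms by $e\sum_{k\ge1}(2\theta(\log n)^\alpha)^k=o(1)$.

Having such a detour is independent of the edge's own length. By (5) and Markov's inequality, a.a.s. there are $((1-\varepsilon)^\alpha-o(1))S$ edges of length at most $t/\lambda$ that have no detour of length at most $t$. Every $\lambda$-spanner contains all of them. Since $\varepsilon$ is arbitrary, the claim follows. ∎

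## 4 Detours made of short edges

**Proposition 4.1.** *For every $\varepsilon>0$ there is a constant $\tau$ with the following property. With probability at least $1-\varepsilon$, a uniformly random edge $uv$ has a detour of length at most $(1+\varepsilon)T$ all of whose edges have length at most $\tau$.*

Fix a small constant $\gamma\in(0,1/10]$. In this section, constants may depend on $\alpha$ and $\gamma$.

### 4.1 Transition probabilities between nearby vertices

**Lemma 4.2.** *Let $(X_i)_{i\in\mathbb Z}$ be the stationary simple random walk on $G$. Let $k=h+2a$, where $h\ge1$ and $a\ge0$ are integers. Then*
$$\mathbb P\left[P^k(X_0,X_h)<\frac{\gamma}{2n}\right]\le2\gamma.$$

*Proof.* Put $Y=P^{a+h}(X_{-a},X_h)$. Given $X_{-a}$, the vertex $X_h$ has law $P^{a+h}(X_{-a},\cdot)$, so $\mathbb P[Y<\gamma/n]\le\gamma$. By Markov's inequality, with probability at least $1-2\gamma$ we have $\mathbb P[Y\ge\gamma/n\mid X_0,X_h]\ge1/2$. Reversibility and the Markov property give
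$$\mathbb E[Y\mid X_0,X_h]=\sum_zP^a(X_0,z)\,P^{a+h}(z,X_h)=P^k(X_0,X_h),$$
and the lemma follows. ∎

### 4.2 Connecting one of many pairs

Put $b=e^{(1-\gamma)\alpha}$. For an integer $r$, let $\tau_1=\alpha r/\mu$, and let $p$ be the probability that $r$ independent lengths sum to at most $\tau_1$. For fixed $r$, Lemma 2.1 gives
$$p=(1+o(1))\,\frac{(\alpha r)^{\alpha r}}{d^{r}\,\Gamma(1+\alpha r)}.$$
By Stirling's formula, we can fix an odd constant $r$ so large that
$$p\ge(b/\delta)^r.\tag{6}$$
Let $m$ be the least odd integer for which $k:=rm$ is at least $(1+4\gamma)(\log n)/\alpha$.

Split each path with $k$ edges into $m$ consecutive *blocks* of $r$ edges. The path is *good* if every block has length at most $\tau_1$. This has probability $p^m$. A good path has length at most
$$m\tau_1=\alpha k/\mu=(1+4\gamma+o(1))\,T.\tag{7}$$

**Lemma 4.3.** *There is a constant $C_0\ge1$ such that the following holds for $N=\lceil C_0K\rceil$. Let $U$ be a set of $O(K^{1.2})$ vertices. Let $x_1,y_1,\dots,x_N,y_N\in U$ be distinct, with $P^k(x_i,y_i)\ge\gamma/(2n)$ for all $i$. Then, with probability at least $1-\gamma-o(1)$, some pair $x_i,y_i$ is joined by a good path whose interior avoids $U$.*

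*Proof.* Put $\varphi(h)=\eta+\theta^h$ and $\xi=k\eta+2\theta$. Since $k=\Theta(\log n)$, Definition 1.1 implies
$$\sum_{h=1}^k\varphi(h)\le\xi,\qquad\varphi(h)\le2\eta\ \text{ for }h\ge k/2,\qquad K(|U|+k)\,\xi\to0.\tag{8}$$
In particular, $\sum_{h=1}^{k-1}\varphi(h)\varphi(k-h)\le4\eta\xi$.

**First moment.** Give a walk $Q=(q_0,\dots,q_k)$ the weight $w(Q)=\prod_{t<k}1/\deg(q_t)$. The $k$-step walks from $x_i$ to $y_i$ have total weight $P^k(x_i,y_i)$.

Those with an interior vertex in $U$ have total weight at most $4|U|\eta\xi$. Those that repeat an interior vertex have total weight at most $4k\eta\xi$. Indeed, a closed subwalk of $h$ steps has at most $k$ possible starting times, it contributes a factor of at most $\varphi(h)$, and deleting it leaves a walk of $k-h$ steps.

Let $\mathcal Q_i$ be the set of remaining walks, all of which are paths. By (8), their total weight $a_i$ is at least $\gamma/(4n)$. Define
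$$Z=\sum_{i=1}^N\frac1{a_i}\sum_{Q\in\mathcal Q_i}w(Q)\,\frac{\mathbf 1[Q\text{ is good}]}{p^m}.$$
Then $\mathbb EZ=N$.

**Two overlapping paths.** Fix $Q\in\mathcal Q_i$. Let $Q'\in\mathcal Q_{i'}$ share $g\ge1$ edges with $Q$, and let these edges form $s$ maximal *runs* along $Q'$. We bound $\mathbb P[Q'\text{ good}\mid Q\text{ good}]/p^m$ one block of $Q'$ at a time, using only conditions on unshared edges.

- A block with no shared edge contributes a factor $1$.
- A block with $r$ shared edges contributes at most $1/p\le(\delta/b)^r$.
- In a block with $g'$ shared edges, where $0<g'<r$, each unshared edge must have length at most $\tau_1$. By (3) and (6), the block contributes at most $F(\tau_1)^{r-g'}/p=O((\delta/b)^{g'})$.

There are at most $2s$ blocks of the last kind. Hence, for a constant $C$,
$$\frac{\mathbb P[Q'\text{ good}\mid Q\text{ good}]}{p^m}\le C^s(\delta/b)^g.\tag{9}$$

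**Summing over overlaps.** Call the maximal nonempty unshared subpaths of $Q'$ its *excursions*. Let $D_j$ be the sum of $w(Q')\,C^s(\delta/b)^g$ over all $Q'\in\mathcal Q_{i'}$ that share an edge with $Q$ and have $j$ excursions.

Put $b_1=e^{(1-2\gamma)\alpha}$. Then $1<b_1<b$, and $b_1^k\ge n$ because $(1-2\gamma)(1+4\gamma)\ge1$. If $j=0$ then $Q'=Q$, so $D_0\le Cb^{-k}\le C\eta$.

Now let $j\ge1$, so that $s\le j+1$. Every run is a subpath of $Q$. The interior of $Q$ avoids $U$, so $Q'$ can begin or end with a run only if $i'=i$. Such a run is determined by its number of edges. There are $j-1$ other runs, and each has at most $2k$ oriented positions in $Q$ once its number of edges is given.

The runs determine the endpoints of all excursions. By (1), the excursions with $h$ edges and given endpoints have total weight at most $\varphi(h)$. The runs themselves contribute a weight of at most $\delta^{-g}$. Therefore
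$$D_j\le(2k)^{j-1}\sum C^s\,b^{-g}\prod_{t=1}^j\varphi(h_t).$$
The sum is over the four choices of whether $Q'$ begins and ends with a run, and over the edge counts $g_1,\dots,g_s$ of the runs and $h_1,\dots,h_j$ of the excursions. These counts add up to $k$.

Expand the product $\prod_t(\eta+\theta^{h_t})$. In a term that contains a factor $\eta$, the corresponding $h_t$ is determined by the other counts. For each of the four choices, such terms therefore contribute at most $C^s(b-1)^{-s}j\eta\xi^{j-1}$ to the sum.

For the term with no factor $\eta$, write
$$b^{-g}\,\theta^{\sum h_t}=b_1^{-k}\,(b_1/b)^g\,(b_1\theta)^{\sum h_t}.$$
This term contributes at most $C^s(b/b_1-1)^{-s}\,\eta\,(2b_1\theta)^j$. Altogether, for a constant $C'$,
$$D_j\le\eta\,(C')^j\,(k\xi)^{j-1}\qquad(j\ge1).$$

We have $k\xi\to0$, and only $j\ge2$ can occur when $i'\ne i$. Hence there is a constant $C''$, depending only on $\alpha$ and $\gamma$, such that $\sum_jD_j\le C''\eta$ when $i'=i$ and $\sum_jD_j\le C''\eta k\xi$ when $i'\ne i$.

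**Variance.** The goodness of edge-disjoint paths is independent. By (9) and the bound $a_{i'}\ge\gamma/(4n)$,
$$\frac{\operatorname{Var}Z}{N^2}\le\frac1N\cdot\frac{4n}{\gamma}\cdot C''\eta\,(1+Nk\xi)=\frac{4C''K}{\gamma N}+o(1),$$
where the last step uses (8). Take $C_0=\max\{1,4C''/\gamma^2\}$. Chebyshev's inequality then gives $\mathbb P[Z=0]\le\gamma+o(1)$. ∎

### 4.3 Branching at the endpoints

*Proof of Proposition 4.1.* Orient the random edge $uv$ uniformly at random. Let $N$ be as in Lemma 4.3, and let $j$ be least with $1.8^j\ge4N$. We grow two disjoint complete binary trees of depth $j$, rooted at $u$ and $v$. Their combined vertex set $U$ has size $O(K^{1.2})$. Note that $j=o(\log n)$, and that $|U|^2=o(d)$ by (2).

Process the internal vertices in breadth-first order. Each vertex selects $\lfloor d/2\rfloor$ neighbors uniformly among those not yet in the trees, and exposes the lengths of its edges to them. Its children are the other ends of the two shortest of these edges, with ties broken at random.

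No edge is exposed twice. By symmetry, the children form a uniform ordered pair of available neighbors. The pairs of selected lengths are independent and identically distributed, and they are independent of the positions of the tree vertices in $G$.

Choose a constant $\tau_2$ such that both selected lengths are at most $\tau_2$ with probability $q\ge1-\gamma$. This is possible by (3). Call a leaf *open* if this event occurs at each of its proper ancestors.

The number of open leaves in one tree is the size of generation $j$ of a Galton–Watson process. Its mean is $(2q)^j\ge4N$, and the ratio of its variance to its squared mean is at most $2(1-q)/(2q-1)\le2.5\gamma$. By Chebyshev's inequality, both trees have at least $2N$ open leaves with probability at least $1-20\gamma$. In that case, form $2N$ disjoint pairs of open leaves, with one leaf from each tree, by a rule that ignores their positions in $G$.

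The positions can be coupled with an ideal process in which every child is an independent uniform neighbor of its parent. The coupling fails with probability $O(|U|^2/d)=o(1)$. In the ideal process, each of our pairs has the law of $(X_0,X_{2j+1})$.

Since $k$ is odd and $k\ge2j+1$, Lemma 4.2 applies. By Markov's inequality, except with probability $4\gamma+o(1)$, at least $N$ of the pairs $(x,y)$ satisfy $P^k(x,y)\ge\gamma/(2n)$.

Every exposed edge meets an internal vertex of a tree, so the paths considered in Lemma 4.3 consist of unexposed edges. Thus, with total probability at least $1-25\gamma-o(1)$, some pair is joined by a good path.

Extending this path through the two trees gives a detour for $uv$. By (7), its length is at most $(1+4\gamma+o(1))T+2j\tau_2=(1+4\gamma+o(1))T$. Take $\gamma\le\varepsilon/26$ and $\tau=\max\{\tau_1,\tau_2\}$. ∎

## 5 Long edges

Proposition 4.1 may fail for a small constant fraction of all edges, and we cannot afford to add them all. The next result disposes of every edge that is much longer than $T/\lambda$.

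**Proposition 5.1.** *There is a constant $C_1$, depending only on $\alpha$, such that a.a.s. some subgraph with $o(S)$ edges serves every edge of length at least $C_1T/\lambda$.*

### 5.1 Growth of balls

**Lemma 5.2.** *Uniformly over vertex sets $A$ with $|A|\le n^{0.7}$, the number $e(A)$ of edges inside $A$ is $o(d|A|)$.*

*Proof.* The restriction $P_A$ of $P$ to $A$ is self-adjoint for the inner product weighted by the degrees. Testing it on the constant vector shows that its spectral radius $\rho$ is at least $2e(A)/(\Delta|A|)$.

Let $h$ be the least even integer with $\theta^h\le1/n$. Then $h=o(\log n)$, and
$$\rho^h\le\operatorname{tr}P_A^h\le2K|A|/n\le n^{-0.2}.$$
Hence $\rho\to0$. ∎

Put $\tau_0=100^{1/\alpha}$.

**Lemma 5.3.** *Let $M\ge\tau_0$ satisfy $M^\alpha=O(\log n)$. With probability at least $1-3e^{-M^\alpha/10}$, a given vertex $u$ has at least $n^{0.6}$ vertices within distance $M+\tau_0\log n$.*

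*Proof.* By (3) and Chernoff's bound, except with probability $e^{-M^\alpha/10}$, there is a set $L_0$ of $\lceil M^\alpha/4\rceil$ vertices joined to $u$ by edges of length at most $M$.

Given $L_0,\dots,L_i$ with $|L_i|<n^{0.6}$, we look for a set $L_{i+1}$ of $2|L_i|$ new vertices. One at a time, test an untested edge from $L_i$ to a vertex not yet found. Add that vertex to $L_{i+1}$ if the edge has length at most $\tau_0$.

If this procedure gets stuck, it has tested every edge from $L_i$ to the complement of a set of size at most $4|L_i|$ that contains $L_i$. By Lemma 5.2, it has then made at least $d|L_i|/2$ tests. The tests succeed independently, each with probability $(100+o(1))/d$. By Chernoff's bound, the procedure gets stuck with probability at most $e^{-|L_i|}$.

These failure probabilities sum to at most $2e^{-|L_0|}$. At most $\log n$ doublings are needed to reach $n^{0.6}$ vertices. ∎

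### 5.2 Joining clusters

**Lemma 5.4.** *Fix a set $\Sigma$ of at most $\sqrt n$ vertices, and let $R\ge1$ satisfy $R^\alpha=O((\log n)^\nu)$. Let $V_R$ be the set of vertices within distance $R$ of $\Sigma$. There is a subgraph $H(R)$, with $O(n)$ edges in expectation, that serves every edge inside $V_R$ of length at least $16R/\lambda$.*

*Proof.* Take a shortest-path forest rooted at $\Sigma$ that spans $V_R$, and call its components *clusters*. The forest can be chosen as a function of the edges of length at most $R$ and their lengths. Let $H(R)$ consist of this forest and, for each pair of adjacent clusters,

- one shortest edge $e^*$ between them;
- every edge $e$ between them with $8R<\ell(e)<2\ell(e^*)$.

Let $e$ be an edge inside $V_R$ that is not in $H(R)$ and has $\ell(e)\ge16R/\lambda$. If its endpoints lie in the same cluster, their distance in $H(R)$ is at most $2R$, so $e$ is served. Otherwise their distance is at most $4R+\ell(e^*)$, and there are two cases.

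- If $\lambda\ge2$, then both terms are at most $\lambda\ell(e)/2$.
- If $\lambda<2$, then $\ell(e)>8R$. Since $e$ was not added, $\ell(e^*)\le\ell(e)/2$. So both terms are at most $\ell(e)/2$.

In both cases $e$ is served.

It remains to count the edges of the second kind. Condition on the set of edges of length at most $R$ and on their lengths. This fixes the clusters. The other lengths are independent, with distribution function $\tilde F(x)=(F(x)-F(R))/(1-F(R))$ for $x\ge R$.

For $x>8R$, (3) gives $F(R)\le2^{-\alpha}F(4R)\le2^{-\alpha}F(x/2)$. Together with (4), this yields
$$\tilde F(x/2)\ge c'\tilde F(x),\qquad\text{where }c'=(1-2^{-\alpha})/C_F.$$

Suppose that two clusters are joined by $J\ge1$ edges longer than $R$. One of them, of length $x>8R$, is of the second kind only if none of the others has length at most $x/2$. This has probability at most $(1-c'\tilde F(x))^{J-1}$.

If $\ell$ has distribution function $\tilde F$, then $\tilde F(\ell)$ stochastically dominates a uniform variable on $[0,1]$. The expected number of edges of the second kind between the two clusters is therefore at most
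$$J\int_0^1(1-c'y)^{J-1}\,dy\le1/c'.$$
There are at most $n/2$ pairs of clusters, which proves the lemma. ∎

*Proof of Proposition 5.1.* Put
$$R_0=(\log n)^{1/\nu}+\tau_0\log n,\qquad R_1=(20\log n)^{1/\alpha}+\tau_0\log n.$$
Both radii satisfy the hypothesis of Lemma 5.4. Choose a uniformly random set $\Sigma$ of $\lfloor\sqrt n\rfloor$ vertices, independently of the lengths. A.a.s. it meets every ball of radius $R_0$ or $R_1$ that has at least $n^{0.6}$ vertices. The following statements then hold a.a.s.

- Every vertex lies in $V_{R_1}$, by Lemma 5.3 and a union bound.
- At most $n/(\log n)^{\nu+1}$ vertices lie outside $V_{R_0}$, by Lemma 5.3 and Markov's inequality.
- Every vertex meets $O((\log n)^\nu)$ edges of length at most $16R_1$, by (3) and Chernoff's bound.

Take $H(R_0)\cup H(R_1)$, and add all edges of length at most $16R_1$ that have an endpoint outside $V_{R_0}$. This adds $o(n)$ edges. Since $S/n\to\infty$, Markov's inequality shows that the resulting subgraph a.a.s. has $o(S)$ edges.

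Let $\ell(e)\ge16R_0/\lambda$. If $\ell(e)>16R_1$, then $H(R_1)$ serves $e$. Otherwise, either $e$ was added, or $e$ lies inside $V_{R_0}$ and is served by $H(R_0)$. Since $R_0\le\mu(1+\tau_0)T$, we can take $C_1=16\mu(1+\tau_0)$. ∎

## 6 The size of the sparsest spanner

*Proof of Theorem 1.2.* The lower bound is Proposition 3.1. For the upper bound, fix $\zeta>0$, and let $\varepsilon>0$ satisfy $(1+\varepsilon)^\alpha\le1+\zeta/3$. Call an edge *exceptional* if it has no detour as in Proposition 4.1. Let $H$ consist of

1. all edges of length at most $(1+\varepsilon)T/\lambda$;
2. all exceptional edges of length at most $C_1T/\lambda$;
3. the subgraph from Proposition 5.1.

Since $T/\lambda\to\infty$, the first set contains every edge of length at most $\tau$. Consider an edge $e$ outside $H$. If $\ell(e)\ge C_1T/\lambda$, then the third set serves it. Otherwise $e$ is not exceptional, so $H$ contains a detour for $e$ of length at most $(1+\varepsilon)T<\lambda\ell(e)$. Thus $H$ is a $\lambda$-spanner.

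By (5) and Proposition 5.1, the first and third sets together a.a.s. have at most $(1+\zeta/2)S$ edges. Whether an edge is exceptional is independent of its own length. The expected size of the second set is therefore at most
$$\varepsilon\,|E(G)|\,F(C_1T/\lambda)=(1+o(1))\,\varepsilon\,C_1^\alpha\,S.$$
By Markov's inequality,
$$\limsup_{n\to\infty}\ \mathbb P[s_\lambda>(1+\zeta)S]\le2\varepsilon C_1^\alpha/\zeta.$$
The constant $C_1$ does not depend on $\varepsilon$, so letting $\varepsilon\to0$ completes the proof. ∎

## 7 Concluding remarks and open questions

The proof also describes the optimal spanners. By the proof of Proposition 3.1 and by Theorem 1.2, a.a.s. every sparsest $\lambda$-spanner differs in $o(S)$ edges from the set of edges of length at most $T/\lambda$.

Some hypothesis on the graph is needed for the lower bound. For example, in a disjoint union of cliques of order $\sqrt n$, typical detours are half as long. We know of no similar obstruction to the upper bound.

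**Conjecture 7.1.** *For exponential lengths and fixed $\lambda\ge1$, every sequence of $n$-vertex graphs satisfies $\mathbb E\,s_\lambda\le(1+o(1))\,n\log n/(2\lambda)$.*

The other remaining regime is $\lambda=\kappa\log n$ with $\kappa$ constant. There the forced edges form a graph of bounded average degree, so the edges that carry the detours contribute to the leading term. It would be interesting to know whether $s_\lambda(K_n)/n$ converges in this regime, and to find its limit.

## References

[1] I. Althöfer, G. Das, D. Dobkin, D. Joseph and J. Soares. On sparse spanners of weighted graphs. *Discrete Comput. Geom.* 9 (1993).

[2] S. Baswana and S. Sen. A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs. *Random Structures Algorithms* 30 (2007).

[3] S. Bhamidi and R. van der Hofstad. Weak disorder asymptotics in the stochastic mean-field model of distance. *Ann. Appl. Probab.* 22 (2012).

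[4] A. Coja-Oghlan. On the Laplacian eigenvalues of $G_{n,p}$. *Combin. Probab. Comput.* 16 (2007).

[5] N. Cook, L. Goldstein and T. Johnson. Size biased couplings and the spectral gap for random regular graphs. *Ann. Probab.* 46 (2018).

[6] J. A. Fill and R. Pemantle. Percolation, first-passage percolation and covering times for Richardson's model on the $n$-cube. *Ann. Appl. Probab.* 3 (1993).

[7] A. Frieze and W. Pegden. Spanners in randomly weighted graphs: independent edge lengths. arXiv:2105.01718 (2021).

[8] R. Hassin and E. Zemel. On shortest paths in graphs with random weights. *Math. Oper. Res.* 10 (1985).

[9] S. Janson. One, two and three times $\log n/n$ for paths in a complete graph with random weights. *Combin. Probab. Comput.* 8 (1999).

[10] C. C. McGeoch. All-pairs shortest paths and the essential subgraph. *Algorithmica* 13 (1995).

[11] D. Peleg and A. A. Schäffer. Graph spanners. *J. Graph Theory* 13 (1989).

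[12] K. Tikhomirov and P. Youssef. The spectral gap of dense random regular graphs. *Ann. Probab.* 47 (2019).
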